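\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically nonexpansive mappings: rates of asymptotic regularity
and failure of the approximate fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniform rates of asymptotic regularity for the Krasnoselski-Mann
iteration of asymptotically nonexpansive mappings, where only bounds on
metastability were known. The rates hold in a class of uniformly convex
hyperbolic spaces containing all CAT(0)-spaces and all $L^s$, $1<s<\infty$.
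On bounded sets the usual summability hypothesis turns out to be unnecessary.
We also construct an asymptotically nonexpansive selfmapping of a bounded
closed convex subset of a Banach space which has no approximate fixed points.
\end{abstract}

\section{Introduction}

This paper gives rates of convergence for the Krasnoselski-Mann iteration of
asymptotically nonexpansive mappings (Theorems \ref{rate} and \ref{cat}) and a
negative solution of the approximate fixed point problem for these mappings
(Theorem \ref{counter}). The rates strengthen the main quantitative theorem of
Kohlenbach and Leu\c stean \cite{KL} in CAT(0)-spaces, $L^s$-spaces and related
spaces. The counterexample shows that their existence results fail once uniform
convexity is dropped.

Following Goebel and Kirk \cite{GK72}, a selfmapping $T$ of a metric space $C$
is \emph{asymptotically nonexpansive with sequence} $(k_n)$ if $k_n\ge0$,
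$k_n\to0$ and
\[ d(T^nx,T^ny)\le(1+k_n)d(x,y)\qquad(x,y\in C,\ n\in\N). \]
For convex $C$, the associated \emph{Krasnoselski-Mann iteration}, which goes
back to Schu \cite{Schu}, is
\begin{equation}\label{KM}
x_{n+1}:=(1-\lambda_n)x_n\oplus\lambda_nT^nx_n,\qquad x_0\in C.
\end{equation}
Throughout the paper $L\ge2$ is an integer and $1/L\le\lambda_n\le1-1/L$ for all
$n$. We say that $x\in C$ satisfies $(AF_b)$ if for each $\delta>0$ some $p\in C$
has $d(x,p)\le b$ and $d(p,Tp)\le\delta$. The following result extends earlier
work of Kohlenbach and Lambov \cite{KLa} on normed spaces.

\begin{theorem}[{\cite[Theorem 3.5]{KL}}]\label{old}
Let $C$ be a convex subset of a uniformly convex hyperbolic space with a
monotone modulus $\eta$. Let $T:C\to C$ be asymptotically nonexpansive with
$\sum k_n\le K$, and let $x_0$ satisfy $(AF_b)$. There is an explicit $\Phi$ such
that for all $\eps\in(0,1]$ and $g:\N\to\N$,
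\[ \exists N\le\Phi(K,L,b,\eta,\eps,g)\ \forall n\in[N,N+g(N)]\
   \big(d(x_n,Tx_n)<\eps\big). \]
\end{theorem}

This is a bound on metastability. It implies that $d(x_n,Tx_n)\to0$, but gives no
index beyond which $d(x_n,Tx_n)$ stays below $\eps$, and the introduction of
\cite{KL} suggests that no computable index of this kind exists. The ordinary
iteration of a nonexpansive mapping, with $T$ in place of $T^n$, has the rate
$O(1/\sqrt n)$ in every normed space \cite{BB,CSV}. There, however,
$d(x_n,Tx_n)$ is monotone, and this is not available for (\ref{KM}). We know of
no earlier rate for (\ref{KM}), even for nonexpansive mappings of Hilbert space.
The hypothesis $\sum k_n<\infty$ is also standard. Fukhar-ud-din and Takahashi
\cite{FT} state a convergence theorem without it for completely continuous $T$,
and Sipo\c s \cite{Sipos} does without it by using a different construction.

We show that a uniform rate does exist in the spaces named above, and that on
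bounded sets $k_n\to0$ suffices, with no compactness. The rate is polynomial in
CAT(0)-spaces and in $L^s$ for $1<s\le2$. In CAT(0)-spaces with $\sum k_n<\infty$
and $\lambda_n\ge1/2$ it is $O(1/\sqrt n)$. We do not settle the case of an
arbitrary modulus $\eta$ (see Remark \ref{open}).

On bounded sets these results rest on the existence of approximate fixed points.
Whether such points exist in every Banach space is an old question, recalled in
\cite{KL} and still listed as open in \cite{BS}. The answer is positive in spaces
with the super fixed point property \cite{KMS,Wis12}, and also in bounded
hyperconvex spaces \cite{Khamsi}. We prove that it is negative in general, even
if $T^n$ is nonexpansive for all $n\ge2$.

\section{Hyperbolic spaces - definitions and examples}

We use the hyperbolic spaces of \cite{Koh05}. These are metric spaces $(X,d)$
with an operation $W(x,y,\lambda)=(1-\lambda)x\oplus\lambda y$,
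$\lambda\in[0,1]$, such that
\[\begin{array}{ll}
(W1)& d(z,W(x,y,\lambda))\le(1-\lambda)d(z,x)+\lambda d(z,y),\\
(W2)& d(W(x,y,\lambda),W(x,y,\mu))=|\lambda-\mu|\,d(x,y),\\
(W3)& W(x,y,\lambda)=W(y,x,1-\lambda),\\
(W4)& d(W(x,z,\lambda),W(y,w,\lambda))\le(1-\lambda)d(x,y)+\lambda d(z,w).
\end{array}\]
In particular $d(x,W(x,y,\lambda))=\lambda d(x,y)$. A nonempty subset is
\emph{convex} if it is closed under $W$. The space is \emph{uniformly convex with
modulus} $\eta>0$ if $d(x,p),d(y,p)\le r$ and $d(x,y)\ge\eps r$ imply
$d(\frac12x\oplus\frac12y,p)\le(1-\eta(r,\eps))r$. The modulus is \emph{monotone}
if it is nonincreasing in $r$.

\begin{definition}
Let $q\ge1$ and $c>0$. A hyperbolic space $X$ is \emph{$(q,c)$-convex} if for
each $p\in X$ there is a pseudometric $\sigma_p$ on $X$ such that, for all
$x,y\in X$, $\lambda\in[0,1]$ and $z=(1-\lambda)x\oplus\lambda y$,
\[\begin{array}{ll}
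(Q1)& d(z,p)^2\le(1-\lambda)d(x,p)^2+\lambda d(y,p)^2
      -c(1-\lambda)\sigma_p(x,z)^2,\\[1mm]
(Q2)& d(x,y)^q\le\sigma_p(x,y)\max\{d(x,p),d(y,p)\}^{q-1}.
\end{array}\]
For $q=1$, $(Q2)$ means $d\le\sigma_p$.
\end{definition}

Taking $\lambda=1/2$, we see that such a space is uniformly convex with the
monotone modulus $\min\{1,\frac c4(\eps/2)^{2q}\}$.

Suppose that $X$ is $2$-uniformly convex, that is,
\begin{equation}\label{CN}
d((1-\lambda)x\oplus\lambda y,p)^2\le(1-\lambda)d(x,p)^2+\lambda d(y,p)^2
-c\lambda(1-\lambda)d(x,y)^2 .
\end{equation}
Then $X$ is $(1,c)$-convex, with $\sigma_p=d$. This covers CAT(0)-spaces, where
$c=1$ \cite{BH}, and $L^s$ for $1<s\le2$, where $c=s-1$ \cite{BCL}. The next
proposition covers $L^s$ for $2<s<\infty$.

\begin{proposition}
Let $X$ be a Banach space whose modulus of convexity is at least $a\eps^s$, where
$a>0$ and $s\ge2$. Suppose that $\phi=\frac12\|\cdot\|^2$ has an
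$\ell$-Lipschitz derivative $J$. Then $X$ is $(2s-1,a^4/(64\ell))$-convex.
\end{proposition}
\begin{proof}
By translation we may take $p=0$. Put $\sigma_0(x,y):=8a^{-2}\|Jx-Jy\|$. The
function $\psi=\phi-\phi(z)-\langle Jz,\cdot-z\rangle$ is nonnegative, and
$\psi(x+h)\le\psi(x)+\langle Jx-Jz,h\rangle+\frac\ell2\|h\|^2$. Minimizing over
$h$ gives $\psi(x)\ge\|Jx-Jz\|^2/(2\ell)$. Now $(Q1)$ follows from
\[ (1-\lambda)\phi(x)+\lambda\phi(y)-\phi(z)=(1-\lambda)\psi(x)+\lambda\psi(y). \]
For $(Q2)$ we may assume by homogeneity that $\|x\|=1\ge\|y\|=1-t$. Put
$u:=a\|x-y\|^s\le1$ and $\Gamma:=\phi(x)+\phi(y)-2\phi(\frac{x+y}2)$. Since
$\|\frac{x+y}2\|\le\min\{1-t/2,1-u\}$, we have
$\Gamma\ge\max\{t^2/4,u-t\}\ge u^2/16$. By convexity of $\phi$,
$\langle Jx-Jy,x-y\rangle\ge2\Gamma$. Hence $\sigma_0(x,y)\ge\|x-y\|^{2s-1}$.
\end{proof}

\section{Main results}

We begin with existence. The following result is known.

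\begin{theorem}[{\cite[Proposition 3.4]{KL}}]\label{afpp}
Let $C$ be a bounded convex subset of a uniformly convex hyperbolic space with a
monotone modulus. Then $\inf_{x\in C}d(x,Tx)=0$ for every asymptotically
nonexpansive $T:C\to C$.
\end{theorem}

Our first main result says that this does not extend to all hyperbolic spaces,
or even to all Banach spaces.

\begin{theorem}\label{counter}
There are a nonempty bounded closed convex subset $C$ of a separable Banach space
and a $63$-Lipschitz mapping $T:C\to C$ such that $T^n$ is nonexpansive for all
$n\ge2$, and
\[ \|x-Tx\|\ge\|T^2x-T^3x\|=1\qquad\text{for all }x\in C. \]
\end{theorem}

Thus $T$ is asymptotically nonexpansive, with only one nonzero $k_n$, and has no
approximate fixed points. Moreover, $T^2$ and $T^3$ are commuting nonexpansive
mappings with no common approximate fixed points. This answers the problem
studied in \cite{Wis03}.

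The second main result is a rate of convergence. It needs $(k_n)$ to be bounded,
and summable only over a block of indices ending at $n$.

\begin{theorem}\label{rate}
Given $q\ge1$, $c>0$, $K\ge0$ and $L$, there are explicit constants $M,\gamma>0$
with the following property. Let $C$ be a convex subset of a $(q,c)$-convex
hyperbolic space, and let $T:C\to C$ be asymptotically nonexpansive with
$\sup_ik_i\le K$. If $m<n$, $\sum_{i=m}^{n-1}k_i\le K$ and $x_m$ satisfies
$(AF_b)$, then
\[ d(x_n,Tx_n)\le Mb\,\psi(n-m),\qquad
\psi(t):=\begin{cases}t^{-\gamma}&\text{if }q=1,\\
(\log(1+t))^{-1/(2q)}&\text{if }q>1.\end{cases} \]
\end{theorem}

Taking $m=0$, we can replace the bound of Theorem \ref{old} by one that does not
depend on $g$.

\begin{corollary}
In a $(q,c)$-convex space, suppose that $\sum k_i\le K$ and that $x_0$ satisfies
$(AF_b)$. Then $d(x_n,Tx_n)\le\eps$ for all $n\ge\Phi$, where
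$\Phi=(Mb/\eps)^{1/\gamma}$ if $q=1$, and $\Phi=\exp((Mb/\eps)^{2q})$ if $q>1$.
\end{corollary}

\begin{corollary}
Let $C$ be a convex subset of a $(q,c)$-convex space, with finite diameter $d_C$,
and let $T:C\to C$ be any asymptotically nonexpansive mapping. Then
$d(x_n,Tx_n)\to0$. More precisely, put $K:=\max\{1,\sup_ik_i\}$. If $t\ge1$ is an
integer and $k_i\le1/t$ for all $i\ge N$, then
\[ d(x_n,Tx_n)\le Md_C\,\psi(t)\qquad\text{for all }n\ge N+t. \]
\end{corollary}
\begin{proof}
By Theorem \ref{afpp}, every point of $C$ satisfies $(AF_{d_C})$. Apply Theorem
\ref{rate} with $m=n-t$.
\end{proof}

For CAT(0)-spaces, \cite[Corollary 3.11]{KL} finds \emph{one} $\eps$-fixed point
among the first $O(\eps^{-2})$ iterates. For $\lambda_n\ge1/2$ we show that
\emph{all} iterates beyond an index of this order are $\eps$-fixed points.

\begin{theorem}\label{cat}
Let $C$ be a convex subset of a CAT(0)-space and let $T:C\to C$ be asymptotically
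nonexpansive with $\sum k_i\le K$. Suppose that $x_0$ satisfies $(AF_b)$ and that
$1/2\le\lambda_n\le1-1/L$ for all $n$. Then, with an explicit $M=M(K,L)$,
\[ \max_{1\le j\le n}d(x_n,T^jx_n)\le\frac{Mb}{\sqrt n}\qquad(n\ge1). \]
\end{theorem}

\begin{remark}\label{sharp}\rm
The order $1/\sqrt n$ in this inequality is optimal. Fix $n$, let $T$ be the
rotation of $\mathbb C$ through $\theta=n^{-3/2}$, and let $x_0=1$. Then
\[ |x_n|^2=\prod_{l<n}\big(1-\lambda_l(1-\lambda_l)|1-e^{il\theta}|^2\big)
\ge1-\frac14\sum_{l<n}l^2\theta^2\ge\frac{11}{12}, \]
so $|x_n-T^nx_n|=2\sin(n\theta/2)|x_n|\ge1/(2\sqrt n)$.
\end{remark}

\begin{remark}\label{open}\rm
Three questions remain. We neither prove nor disprove Theorem \ref{rate} for an
arbitrary monotone modulus of uniform convexity. Without the restriction
$\lambda_n\ge1/2$, we obtain in CAT(0)-spaces only the very small exponent
$\gamma$. Finally, Remark \ref{sharp} concerns $j=n$, and we do not know whether
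$d(x_n,Tx_n)$ alone obeys a better bound.
\end{remark}

\section{Proof of Theorem \ref{counter}}

We build a convex set on which $T$ acts freely, and give it the largest metric
compatible with the required Lipschitz conditions. The work lies in showing that
this metric does not collapse.

\medskip\noindent{\bf Step 1. The set and the mapping.}
For a set $S$, let $P(S)$ be the set of finitely supported probability measures
on $S$ with rational weights. We identify points with Dirac measures. Put
$V_0:=\{o\}$, and let $V_{r+1}$ consist of $o$ and the non-Dirac elements of
$P(V_r\times\{1,2,\dots\})$. These sets increase. With $V:=\bigcup_rV_r$, define
\[ Y:=V\times\Z,\qquad\tau(w,i):=(w,i+1),\qquad A:=V\times\{1,2,\dots\}, \]
and put $A':=\tau A$ and $P:=P(A)$. Define an injection $\beta:P\to Y$ by
$\beta a:=a$ for $a\in A$, and $\beta\mu:=(\mu,0)$ for non-Dirac $\mu$. Finally,
let
\[ T\mu:=\tau\beta\mu\in A\subseteq P. \]
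Then $T^n\mu=\tau^n\beta\mu$ for $n\ge1$, and $T^n\mu\in A'$ for $n\ge2$.

A pseudometric $\rho$ on $A$ extends to the Kantorovich pseudometric on $P$,
\begin{equation}\label{kant}
\bar\rho(\mu,\nu):=\min_\pi\sum_{a,a'}\pi(a,a')\rho(a,a')
=\sup_\phi\sum_a\phi(a)(\mu(a)-\nu(a)).
\end{equation}
Here $\pi$ runs over the real couplings of $\mu$ and $\nu$, and $\phi$ over the
$1$-Lipschitz functions. The extension is monotone in $\rho$ and continuous under
pointwise convergence of $\rho$. For $a\in A$ we have
$\bar\rho(\mu,a)=\sum_{a'}\mu(a')\rho(a',a)$.

Fix $\eps\in(0,1)$. Consider pairs $(d,\rho)$ in which $d\le1$ is a
$\tau$-invariant pseudometric on $Y$ and $\rho$ is a pseudometric on $A$. Put
$h(a):=\inf_{z\in A'}d(a,z)$. Call the pair \emph{$\eps$-admissible} if for all
$\mu,\nu\in P$, $a\in A$ and $z\in A'$,
\[\begin{array}{ll}
\text{(i)}& d(\beta\mu,\beta\nu)\le\bar\rho(\mu,\nu)+\eps,\\
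\text{(ii)}& \rho(a,z)\le d(a,z)+6h(a),\\
\text{(iii)}& \rho(T\mu,T\nu)\le63(\bar\rho(\mu,\nu)+\eps).
\end{array}\]
By (ii), $\rho\le14$. All right-hand sides are monotone in $(d,\rho)$, so the
pointwise supremum of all $\eps$-admissible pairs is $\eps$-admissible. In Steps
2 and 3, $(d,\rho)$ denotes this greatest pair. Since $\eps$ times the discrete
metric forms an $\eps$-admissible pair with $\rho=0$, distinct points of $Y$ are
at $d$-distance at least $\eps$.

\medskip\noindent{\bf Step 2. A lower bound for $\rho$.}
We claim that $\rho\ge d$ on $A$, and that for $\mu\in P$, $y=T\mu$ and
$z\in A'$,
\begin{equation}\label{detour}
\bar\rho(\mu,z)\le\bar\rho(\mu,y)+d(y,z)-3h(y).
\end{equation}

We adapt a standard example from the theory of minimal displacement in $L^1$ (see
\cite{GK90}). For $s\ge0$ and $0\le v\in L^1[0,1]$, put
\[ Q(s,v):=4(v+s)\mathbf 1_{[0,t]}, \]
where $t\in[0,1]$ is the least number for which this function has integral $s$.
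Since $\min\{v,Q(s,v)\}\le Q(s,v)/4$,
\begin{equation}\label{Q1}
\|v-Q(s,v)\|\ge\|v\|+s/2.
\end{equation}
Let $F=4(v+s)$ and $F'=4(v'+s')$ have cut points $t\le t'$. Then
$\int_t^{t'}F'=s'-s+\int_0^t(F-F')$, and therefore
\begin{equation}\label{Q2}
\|Q(s,v)-Q(s',v')\|\le2\|F-F'\|+|s-s'|\le8\|v-v'\|+9|s-s'|.
\end{equation}

Define $v:A\to L^1[0,1]$, extended to $P$ by $v(\mu):=\sum\mu(a)v(a)$, as
follows. Put $v:=0$ on $A'$, and let $v(o,1)$ be the constant function $h(o,1)$.
For non-Dirac $\mu$ put $v(\mu,1):=Q(h(\mu,1),v(\mu))$; this is a recursion on
the least $r$ with $\mu\in V_r$. For all $\mu\in P$ we then have
\[ v(\mu)\ge0,\qquad\|v(\mu)\|=\sum\mu(a)h(a),\qquad
v(T\mu)=Q(h(T\mu),v(\mu)). \]
The pseudometric $\rho'(a,a'):=d(a,a')+6\|v(a)-v(a')\|$ satisfies (ii). By
(\ref{Q2}), (i) and the fact that $h$ is $1$-Lipschitz,
\[ \rho'(T\mu,T\nu)\le55\,d(T\mu,T\nu)+48\|v(\mu)-v(\nu)\|
\le55(\bar\rho(\mu,\nu)+\eps)+8\overline{\rho'}(\mu,\nu). \]
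So $(d,\max\{\rho,\rho'\})$ is $\eps$-admissible, and maximality gives
$\rho\ge\rho'\ge d$. Now (\ref{Q1}) and (ii) yield, respectively,
\begin{align*}
\bar\rho(\mu,y)&\ge\sum\mu(a)d(a,y)+6\|v(\mu)\|+3h(y),\\
\bar\rho(\mu,z)&\le\sum\mu(a)d(a,y)+d(y,z)+6\|v(\mu)\|.
\end{align*}
This proves (\ref{detour}).

\medskip\noindent{\bf Step 3. We have $d(y,\tau y)=1$ for all $y\in Y$.}
A \emph{link} is a triple $(e,\mu,\nu)\in\Z\times P\times P$. It leads from
$\tau^e\beta\mu$ to $\tau^e\beta\nu$, its \emph{level} is $e$, its \emph{ends}
are $\mu$ and $\nu$, and its \emph{cost} is $\bar\rho(\mu,\nu)+\eps$. Let
$\hat d(y,y')$ be the infimum of the total costs of finite chains of links from
$y$ to $y'$, truncated at $1$. By (i), $\hat d\ge d$. Hence $(\hat d,\rho)$ is
$\eps$-admissible, and so $\hat d=d$.

Suppose that $m:=\inf_yd(y,\tau y)<1$. Choose a chain of $k\ge1$ links from some
point to its image under $\tau$, with total cost less than $m+\eps$. Its
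$\tau$-translates form a two-sided infinite chain, whose levels satisfy
$e_{i+k}=e_i+1$. Any $k$ consecutive links lead from a point to its image under
$\tau$, at the same total cost. By the definition of $m$, it follows that:
\begin{quote}
$(*)$\quad no block of between $1$ and $k$ consecutive links has cost at least
$d(y,y')+\eps$, where $y$ and $y'$ are the endpoints of the block.
\end{quote}
Since $\rho\ge d$, $(*)$ shows that every link has a non-Dirac end.

Assume that $k\ge2$. Adjacent links then have different levels. Otherwise, as
$\beta$ is injective, they would be $(e,\mu,\nu)$ and $(e,\nu,\xi)$, and (i) for
the pair $\mu,\xi$ would contradict $(*)$. Take a link of level $e$ and a
non-Dirac end $\mu$ of it. Let the adjacent link on that side have level $e'$,
and let $\nu$ be its corresponding end. Then $\beta\nu=(\mu,e-e')$ with
$e\ne e'$. This forces $\nu$ to be Dirac and $e'<e$. The opposite end of the
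adjacent link is therefore non-Dirac, and the argument can be repeated. Hence the
levels decrease strictly forever in one direction. This is incompatible with
$e_{i+k}=e_i+1$ and $k\ge2$.

So $k=1$. The link has the form $(e,\mu,y)$ with $y=T\mu$, and $\mu$ is
non-Dirac. Then $y\notin A'$, so $h(y)\ge\eps$. For $z\in A'$, (i) and
(\ref{detour}) give
\[ m\le d(\beta\mu,y)\le\bar\rho(\mu,z)+\eps+d(z,y)
\le\bar\rho(\mu,y)+\eps+2d(y,z)-3h(y). \]
Taking the infimum over $z$, we get $m<m+\eps-h(y)\le m$, a contradiction.

\medskip\noindent{\bf Step 4. The limit.}
As $\eps\downarrow0$, the greatest $\eps$-admissible pairs decrease to a pair
$(d,\rho)$. It satisfies (i) and (iii) with $\eps=0$. Moreover
$d(y,\tau y)=1$ for all $y$, and $\rho=d$ on $A'$ by (ii) and Step 2. Thus $T$ is
$63$-Lipschitz for $\bar\rho$, and for $n\ge2$,
\[ \bar\rho(T^n\mu,T^n\nu)=d(\beta\mu,\beta\nu)\le\bar\rho(\mu,\nu),\qquad
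\bar\rho(T^2\mu,T^3\mu)=1. \]
Let $\mathcal L$ be the set of $1$-Lipschitz functions on $(A,\rho)$ that vanish
at $(o,1)$. By (\ref{kant}), the map
$\mu\mapsto(\sum_a\phi(a)\mu(a))_{\phi\in\mathcal L}$ sends $(P,\bar\rho)$
isometrically into $\ell^\infty(\mathcal L)$. It preserves rational convex
combinations, and its image is countable and bounded. The closure $C$ of the
image is therefore convex, bounded and separable. The mapping $T$ passes to the
image and extends to $C$ by continuity, and all the estimates persist. Finally,
$\|x-Tx\|\ge\|T^2x-T^3x\|$ because $T^2$ is nonexpansive. \qed

\section{Technical lemmas}\label{tech}

In this section $C$ is a convex subset of an arbitrary hyperbolic space,
$T:C\to C$ is asymptotically nonexpansive with $\sup_ik_i\le K$, and $(x_n)$ is
given by (\ref{KM}). The metric
\[ \rho(x,y):=\sup_{s\ge0}d(T^sx,T^sy) \]
satisfies $d\le\rho\le e^Kd$, and $T$ is nonexpansive for $\rho$. For $j\in\Z$
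put $F_n(j):=\rho(x_n,T^{|j|}x_n)$. By the triangle inequality, $F_n$ is even and
subadditive on $\Z$, and
\begin{equation}\label{F}
\rho(T^ix_n,T^{i'}x_n)\le F_n(i-i'),\qquad
F_m(j)\le F_n(j)+2\rho(x_m,T^ix_n)
\end{equation}
for $i,i'\ge0$ and $j\in\Z$. For an integer $r\ge1$ define
\[ B_r(n):=\max\{F_n(in+j):i,j\in\Z,\ |i|\le r,\ |j|\le r^3\}. \]
Subadditivity gives, for real $s\ge0$,
\begin{equation}\label{box}
F_n(in+j)\le\lceil s\rceil B_r(n)\qquad\text{if }|i|\le sr,\ |j|\le sr^3.
\end{equation}

The motivation is as follows. Think of step $n+l$ of the iteration as applying
$T^{n+l}$ with probability $\lambda_{n+l}$. After $r^2$ steps the total exponent
differs from its mean by $in+j$, with $i$ of order $r$ and $j$ of order $r^3$.
The first lemma makes this precise. It is an analogue for (\ref{KM}) of
Chernoff's $\sqrt n$-lemma \cite{Chernoff}, whose nonlinear form is due to
Miyadera and Oharu \cite{MO}.

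Fix integers $N_0<N_1\le2N_0$ with $\sum_{i=N_0}^{N_1-1}k_i\le K$, and put
$H:=15Le^{2K}$. Let $\kappa\ge0$ be such that, for all $l$ and all $p\in C$,
\begin{equation}\label{kappa}
d(x_{l+1},p)^2\le(1-\lambda_l)d(x_l,p)^2+\lambda_ld(T^lx_l,p)^2
-\kappa\,d(x_l,x_{l+1})^2 .
\end{equation}
By (W1) we can always take $\kappa=0$. In a $(1,c)$-convex space we can take
$\kappa=c/L$.

\begin{lemma}\label{shadow}
Let $N_0\le n\le n+t\le N_1$ and $t\le r^2\le N_0$. Put
$u_t:=\sum_{l<t}\lambda_{n+l}$, $v_t:=\sum_{l<t}l\lambda_{n+l}$ and
$J:=\lfloor u_t\rfloor n+\lfloor v_t\rfloor$. Then
\begin{enumerate}
\item[(a)] $\rho(x_{n+t},T^Jx_n)\le HB_r(n)$;
\item[(b)] $\kappa\sum_{l=n}^{n+t-1}d(x_l,x_{l+1})^2\le H^2B_r(n)^2$;
\item[(c)] $F_{n+t}(j)\le F_n(j)+2HB_r(n)$ for all $j\in\Z$, and
$B_r(n+t)\le3HB_r(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $B=B_r(n)$. For integers $0\le s\le t$ and $h\ge0$, put
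\[ \varphi_s(h):=\frac{d(x_{n+s},T^hx_n)^2}{\prod_{l<s}(1+k_{n+l})^2}
+\kappa e^{-2K}\sum_{l<s}d(x_{n+l},x_{n+l+1})^2 . \]
If $s<t$ and $h\ge n+s$, then (\ref{kappa}) with $p=T^hx_n$ gives
\begin{equation}\label{rec}
\varphi_{s+1}(h)\le(1-\lambda_{n+s})\varphi_s(h)
+\lambda_{n+s}\varphi_s(h-n-s).
\end{equation}

We first derive a crude bound. Let $h_s:=\sum_{l<s}(n+l)$. Iterating (\ref{rec})
bounds $\varphi_s(h_s)$ by the largest of the numbers
$\varphi_0(\sum_{l\in I}(n+l))$, where $I\subseteq\{0,\dots,s-1\}$. Since
$s^2\le sr^2$, (\ref{box}) gives $\varphi_s(h_s)^{1/2}\le(1+s/r)B$. For integers
$i,j$ with $h=in+j\ge0$, define $\Delta=\Delta_s(i,j)\ge0$ by
\[ \Delta^2:=(i-u_s)^2r^{-2}+(j-v_s)^2r^{-6}. \]
Then $|s-i|\le r(s/r+\Delta)$ and $|\sum_{l<s}l-j|\le r^3(s/r+\Delta)$. Hence
$F_n(h_s-h)\le(1+s/r+\Delta)B$, and by (\ref{F}),
\begin{equation}\label{crude}
\varphi_s(h)^{1/2}\le\varphi_s(h_s)^{1/2}+F_n(h_s-h)\le(2+2s/r+\Delta)B.
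\end{equation}

We now prove by induction on $s$ that, whenever $in+j\ge0$,
\begin{equation}\label{barrier}
\varphi_s(in+j)\le50L^2B^2\big(1+\Delta_s(i,j)^2+s/r^2\big).
\end{equation}
For $s=0$ this follows from (\ref{crude}). To pass from $s$ to $s+1$, let
$h=in+j$ and $\lambda=\lambda_{n+s}$. If $h\ge n+s$, we use (\ref{rec}) and the
identity
\[ (1-\lambda)\Delta_s(i,j)^2+\lambda\Delta_s(i-1,j-s)^2
=\Delta_{s+1}(i,j)^2+\lambda(1-\lambda)(r^{-2}+s^2r^{-6}), \]
whose last term is at most $r^{-2}$. If $h<n+s$, put $\Delta=\Delta_{s+1}(i,j)$.
Since $s\le r^2\le n$,
\[ (s+1)n/L-2n\le u_{s+1}n+v_{s+1}-h\le(rn+r^3)\Delta\le2rn\Delta. \]
Thus $(s+1)/r\le2L(1+\Delta)$. Now (\ref{crude}) gives
$\varphi_{s+1}(h)^{1/2}\le5L(1+\Delta)B$, which implies (\ref{barrier}).

Taking $s=t$, $i=\lfloor u_t\rfloor$ and $j=\lfloor v_t\rfloor$, we get
$\varphi_t(J)\le200L^2B^2$. This proves (a) and (b). The first part of (c)
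follows from (a) and (\ref{F}). For the second part, write
$i(n+t)+j=in+(it+j)$. If $|i|\le r$ and $|j|\le r^3$, then $|it+j|\le2r^3$. So
(\ref{box}) gives $B_r(n+t)\le(2+2H)B\le3HB$.
\end{proof}

Lemma \ref{shadow} controls the next $r^2$ steps by $B_r(n)$. The following
proposition controls $B_r(n)$ by the preceding $2r^2$ steps. The essential point
is that the constant does not depend on $r$.

\begin{proposition}\label{scales}
Let $q\ge1$, let $g_l\ge0$, and write $G(m,n):=\sum_{l=m}^{n-1}g_l$. Assume that
\begin{equation}\label{energy}
d(x_m,x_{m+t})^{2q}\le t\,G(m,m+t)\qquad(N_0\le m<m+t\le N_1).
\end{equation}
There are an integer $A\ge2$ and a constant $M_0$, depending only on $q,K,L$,
such that for $r\in\{1,A,A^2,\dots\}$ and $N_0+2r^2\le n\le N_1$,
\[ B_r(n)\le M_0\,G(n-2r^2,n)^{1/(2q)}. \]
\end{proposition}
\begin{proof}
Choose an even integer $A\ge(150H^3)^{2q}$, and put $r_0:=100L^2A^6$ and
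\[ M_0:=\max\{5e^K(L+4)(Ar_0)^3,\ 12He^K(4r_0)^{1/(2q)}\}. \]
We use induction over the powers of $A$.

Let $w:=G(n-2,n)^{1/(2q)}$. For $l\in\{n-2,n-1\}$ we have $d(x_l,x_{l+1})\le w$,
and so $d(x_l,T^lx_l)\le Lw$. By (\ref{F}), $F_n(l)\le e^K(L+4)w$. Since
$1=(n-1)-(n-2)$ and $n=(n-1)+1$, it follows that $B_1(n)\le5e^K(L+4)w$. As
$B_r(n)\le r^3B_1(n)$, this proves the assertion for all $r<Ar_0$.

Now assume the assertion for a power $r\ge r_0$ of $A$. Let $R:=Ar$, let
$N_0+2R^2\le n\le N_1$, and put $G:=G(n-2R^2,n)$. Note that $R^2\le N_0$, so
Lemma \ref{shadow} is available for both $r$ and $R$. Among the $A$ indices
$n-2sr^2$, $1\le s\le A$, there is one, $n_1$, with $G(n_1-2r^2,n_1)\le G/A$. By
the induction hypothesis,
\[ B:=B_r(n_1)\le M_0(G/A)^{1/(2q)}. \]
Put $n_2:=n_1+r^2$. By Lemma \ref{shadow}(c), $B_r(m)\le3HB$ for
$n_1\le m\le n_2$.

Let $t_0:=10LA^3r$. Then $t_0^2=r_0r^2\le r^3$ and $t_0\le r^2$, so
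$n_2+t_0\le n$. For $n_1\le m\le n_2$ put
$\omega(m):=\max_{0\le t\le t_0}d(x_m,x_{m+t})$. By (\ref{energy}),
$\sum_m\omega(m)^{2q}\le t_0^2G$. Hence there are $m_1\in[n_1,n_1+r^2/4]$ and
$m_2\in[n_2-r^2/4,n_2]$ with
\[ \omega(m_1),\ \omega(m_2)\le\omega_0:=(4r_0G)^{1/(2q)}. \]

Let $m\in\{m_1,m_2\}$, and let $a$ be an integer with $0\le a\le10A^3r$. We apply
Lemma \ref{shadow} starting at $m$. The sums $u_t$ increase by less than $1$ at
each step, and $u_{t_0}\ge t_0/L\ge a$. So $\lfloor u_t\rfloor=a$ for some
$t\le t_0$, and then $v_t\le t_0^2\le r^3$. Part (a) gives
\[ F_m(am)\le F_m(am+\lfloor v_t\rfloor)+F_m(\lfloor v_t\rfloor)
\le e^K\omega_0+(H+1)B_r(m). \]
By part (c), and since $F_{n_2}$ is even,
\begin{equation}\label{multiples}
F_{n_2}(am)\le e^K\omega_0+12H^2B\qquad(|a|\le10A^3r,\ m\in\{m_1,m_2\}).
\end{equation}

Let $|i|\le R$ and $|j|\le R^3$. Division with remainder gives
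\[ i(n_2-m_1)+j=a(m_2-m_1)+j',\qquad0\le j'<m_2-m_1\le r^2. \]
The left side has absolute value at most $2A^3r^3$, and $m_2-m_1\ge r^2/2$. So
$|a|\le4A^3r+1$ and $|i-a|\le10A^3r$. Moreover,
\[ in_2+j=(i-a)m_1+am_2+j'. \]
From (\ref{multiples}) and $F_{n_2}(j')\le B_r(n_2)\le3HB$ we obtain
$B_R(n_2)\le2e^K\omega_0+25H^2B$. Finally $0\le n-n_2\le R^2$, so Lemma
\ref{shadow}(c), applied with $R$, yields
\[ B_R(n)\le6He^K(4r_0G)^{1/(2q)}+75H^3M_0(G/A)^{1/(2q)}. \]
By the choice of $A$ and $M_0$, each term is at most $\frac12M_0G^{1/(2q)}$.
\end{proof}

\section{Proof of Theorem \ref{rate}}

We start with the usual estimate of the distance to an approximate fixed point.
We may assume that $b>0$. Since $d(T^lp,p)\le l(1+K)d(Tp,p)$, condition $(AF_b)$
provides $p\in C$ with $d(x_m,p)\le b$, $d(p,Tp)\le b$ and
$\sum_{l=m}^{n-1}d(T^lp,p)\le b$. Put
\[ a_l:=d(x_l,p),\qquad a_l':=(1+k_l)a_l+d(T^lp,p),\qquad D:=2e^Kb. \]
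For $m\le l<n$ we have $d(T^lx_l,p)\le a_l'$ and $a_{l+1}\le a_l'\le D$. By
$(Q1)$,
\[ \frac cL\,\sigma_p(x_l,x_{l+1})^2\le(a_l')^2-a_{l+1}^2
\le a_l^2-a_{l+1}^2+2D\big(k_lD+d(T^lp,p)\big). \]
Summation gives
\begin{equation}\label{total}
\sum_{l=m}^{n-1}\sigma_p(x_l,x_{l+1})^2\le\frac{2L(K+1)}c\,D^2.
\end{equation}
Put $g_l:=d(x_l,x_{l+1})^2$ if $q=1$, and
$g_l:=D^{2q-2}\sigma_p(x_l,x_{l+1})^2$ if $q>1$. Let $N_1:=n$ and
$N_0:=\max\{m,\lceil n/2\rceil\}$. Then (\ref{energy}) follows from $(Q2)$, the
triangle inequality and the Cauchy-Schwarz inequality. By (\ref{total}),
$G(m,n)\le2L(K+1)D^{2q}/c$.

Take $A$ and $M_0$ from Proposition \ref{scales}. We always have
$d(x_n,Tx_n)\le(3+K)D$, so by enlarging $M$ we may assume that $n-m\ge2A^2$. Let
$S$ be the largest integer with $A^{2S}\le n-N_0$. Since
$n-N_0\ge\lfloor(n-m)/2\rfloor$, we have $S\ge1$ and $n-m<2A^{2S+2}$.

Put $E_s:=G(n-A^{2s},n)$ for $0\le s\le S$. Let $s<S$ and $r=A^s$. Since
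$3r^2\le A^{2s+2}$, Proposition \ref{scales} applies at the index $n-r^2$ and
gives
\begin{equation}\label{annulus}
B_r(n-r^2)^{2q}\le M_0^{2q}(E_{s+1}-E_s).
\end{equation}
By Lemma \ref{shadow}(c), $d(x_n,Tx_n)\le B_r(n)\le3HB_r(n-r^2)$. Therefore
\begin{equation}\label{final}
d(x_n,Tx_n)^{2q}\le(3HM_0)^{2q}(E_{s+1}-E_s)\qquad(0\le s<S).
\end{equation}
Averaging over $s$, we get $d(x_n,Tx_n)\le3HM_0(G(m,n)/S)^{1/(2q)}$. As
$\log(1+n-m)\le5S\log A$, this proves the theorem for $q>1$.

For $q=1$ we use Widman's hole-filling device \cite{Widman}. Lemma
\ref{shadow}(b), with $\kappa=c/L$, and (\ref{annulus}) give
\[ \frac cLE_s\le H^2B_r(n-r^2)^2\le H^2M_0^2(E_{s+1}-E_s). \]
Thus $E_s\le\theta E_{s+1}$, where $\theta:=(1+c/(LH^2M_0^2))^{-1}<1$. Put
$\gamma:=\log(1/\theta)/(4\log A)$. Then (\ref{final}) with $s=0$ yields
\[ d(x_n,Tx_n)\le3HM_0\big(\theta^{S-1}G(m,n)\big)^{1/2}
\le3HM_0\,G(m,n)^{1/2}\Big(\frac{2A^4}{n-m}\Big)^{\gamma}. \]
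This completes the proof. \qed

\section{Proof of Theorem \ref{cat}}

Write $f_j(x):=d(x,T^jx)$ and $\delta_n:=f_n(x_n)$. Besides (\ref{CN}) with
$c=1$, we need the well-known quadrilateral inequality
\begin{equation}\label{quad}
d(x,z)^2+d(y,w)^2\le d(x,y)^2+d(y,z)^2+d(z,w)^2+d(w,x)^2.
\end{equation}
It follows by applying (\ref{CN}) to the midpoint of $x$ and $z$, with $p=y$ and
with $p=w$.

The next lemma supplies the missing monotone quantity: one sums the squared
displacements over a set of exponents that is symmetric under $j\mapsto n-j$.

\begin{lemma}\label{mono}
Let $\lambda_n\ge1/2$, and let $I\subseteq\{0,\dots,n\}$ be invariant under
$j\mapsto n-j$. Put
$\mathcal E:=\sum_{j\in I}(2k_j+k_j^2)(f_{n-j}(x_n)+\delta_n)^2$. Then
\[ \sum_{j\in I}f_j(x_{n+1})^2\le\sum_{j\in I}f_j(x_n)^2+2\mathcal E. \]
\end{lemma}
\begin{proof}
Let $x=x_n$, $x'=x_{n+1}$, $\lambda=\lambda_n$ and
$s:=\lambda(1-\lambda)|I|\delta_n^2$. Put
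\[ D(u,v):=\sum_{j\in I}d(u,T^jv)^2,\qquad U:=D(x,x),\qquad U':=D(x',x'). \]
Let $v\in\{x,x'\}$. We have $d(T^nx,T^jv)\le(1+k_j)d(T^{n-j}x,v)$ and
$d(T^{n-j}x,v)\le f_{n-j}(x)+\delta_n$. By the symmetry of $I$, this gives
$D(T^nx,v)\le D(v,x)+\mathcal E$. So (\ref{CN}), with $v=x$ and with $v=x'$,
yields
\begin{align}
D(x',x)&\le U+\lambda\mathcal E-s,\label{m1}\\
U'&\le(1-\lambda)D(x,x')+\lambda D(x',x)+\lambda\mathcal E-s.\label{m2}
\end{align}
Applying (\ref{quad}) to $x,x',T^jx',T^jx$ and summing over $j\in I$, we get
\begin{equation}\label{m3}
D(x,x')+D(x',x)\le U+U'+2\lambda^2|I|\delta_n^2+\lambda^2\mathcal E.
\end{equation}
Add $1-\lambda$ times (\ref{m3}) and $2\lambda-1\ge0$ times (\ref{m1}) to
(\ref{m2}). The mixed terms $D(x,x')$ and $D(x',x)$ cancel. So do the terms in
$s$, whose total coefficient is $2\lambda-(2\lambda-1)-1=0$. What remains is
$\lambda U'\le\lambda U+\lambda(3\lambda-\lambda^2)\mathcal E$, and
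$3\lambda-\lambda^2\le2$.
\end{proof}

We now prove the theorem. Below, $C_1,C_2,\dots$ are explicit constants that
depend only on $K$. Since $\delta_l\le2d(x_l,x_{l+1})$, (\ref{total}) with $m=0$,
$c=1$ and $\sigma_p=d$ gives
\[ E:=\sum_{n\ge0}\delta_n^2\le32L(K+1)e^{2K}b^2. \]
By the subadditivity of $F_n$ from Section \ref{tech},
\begin{equation}\label{sub}
f_i(x_n)\le e^K\big(f_j(x_n)+f_{|i-j|}(x_n)\big)\qquad(i,j\ge0).
\end{equation}
In particular, $f_{n-j}(x_n)\le e^K(\delta_n+f_j(x_n))$ for $0\le j\le n$. Define
\[ \Gamma_j:=\sum_{n\ge j}f_j(x_n)^2,\qquad
S_J:=E+\sum_{j\le J}k_j\Gamma_j. \]
Then $\Gamma_0=0$ and $S_0=E$. We bound $S_J$ by induction on $J$.

Fix $J\ge0$ with $S_J<\infty$, and put
\[ I_n:=\{0\le j\le n:\min\{j,n-j\}\le J\},\qquad
U_n:=\sum_{j\in I_n}f_j(x_n)^2. \]
Let $J_n:=\min\{J,n\}$. Squaring (\ref{sub}) and summing over $0\le j\le J_n$
gives
\begin{equation}\label{point}
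f_i(x_n)^2\le\frac{6e^{2K}U_n}{J_n+1}\qquad(0\le i\le J_n).
\end{equation}
If $j\in I_n$ and $j>J$, then $n-j\le J=J_n$. Hence (\ref{sub}) and (\ref{point})
give $f_j(x_n)^2\le C_1(\delta_n^2+U_n/(J+1))$. It follows that the error term in
Lemma \ref{mono}, for $I=I_n$, satisfies
\[ 2\mathcal E\le C_2\Big(\delta_n^2+\sum_{j\le J_n}k_jf_j(x_n)^2
+\beta_nU_n\Big),\qquad
\beta_n:=\frac1{J+1}\sum_{j=n-J_n}^nk_j. \]
Note that $\sum_n\beta_n\le K$.

The set $I_{n+1}$ is obtained from $I_n$ by adding $n+1$ and, if $n>2J$, removing
$n-J$. Put $w_n:=f_{n-J}(x_{n+1})^2$ for $n>2J$, and $w_n:=0$ otherwise. Lemma
\ref{mono} now gives
\[ U_{n+1}+w_n\le(1+C_2\beta_n)U_n+\delta_{n+1}^2+C_2\delta_n^2
+C_2\sum_{j\le J_n}k_jf_j(x_n)^2. \]
The sum over $n$ of the last three terms is at most $(1+C_2)S_J$, and $U_0=0$. By
the discrete Gronwall inequality,
\begin{equation}\label{gron}
\sup_nU_n+\sum_nw_n\le C_3S_J.
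\end{equation}

Next, (\ref{sub}) gives
\[ \Gamma_{J+1}\le2e^{2K}\Big(E+\sum_{n\ge J+1}f_{n-J-1}(x_n)^2\Big). \]
In the last sum, the terms with $n\ge2J+2$ equal $w_{n-1}$. By (\ref{point}),
each of the other $J+1$ terms is at most $6e^{2K}U_n/(J+1)$. So (\ref{gron})
yields $\Gamma_{J+1}\le C_4S_J$. Consequently $S_{J+1}\le(1+C_4k_{J+1})S_J$, and
$S_J\le e^{C_4K}E$ for all $J$.

Finally, given $n$, take $J=n$ in (\ref{point}) and (\ref{gron}). For
$0\le i\le n$ we obtain
\[ d(x_n,T^ix_n)^2\le\frac{6e^{2K}C_3e^{C_4K}E}{n+1}, \]
which is the assertion. \qed

\end{document}
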